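\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,graphicx,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{obs}[thm]{Observation}

\newcommand{\C}{\ensuremath{\mathsf{C}}}
\newcommand{\tf}[1]{\mathsf{#1}}
\newcommand{\fixp}{\curlywedge}
\newcommand{\new}{\reflectbox{$\mathsf N$}}
\newcommand{\cs}{\overline{c}}
\newcommand{\sw}[2]{(#1\ #2)}
\newcommand{\supp}[1]{\mathtt{supp}(#1)}
\newcommand{\var}[1]{\mathtt{Var}(#1)}
\newcommand{\at}[1]{\mathtt{at}(#1)}
\newcommand{\abs}[1]{\langle #1\rangle}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dec}{\rightsquigarrow}
\newcommand{\step}[1]{\overset{#1}{\Longrightarrow}}
\newcommand{\rabs}{\ensuremath{({\fixp}\mathbf{abs})}}
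\newcommand{\rab}{\ensuremath{({\approx}\mathbf{ab})}}

\begin{document}

\title[Nominal $\mathsf{C}$-Unification via Fixed Points: A Short Proof]
{Nominal $\mathsf{C}$-Unification via Permutation Fixed Points:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala-Rinc\'on, Fern\'andez and Nantes-Sobrinho axiomatised $\alpha$-equivalence
by permutation fixed-point constraints, and gave an algorithm that computes a
finite complete set of solutions for each nominal unification problem modulo
commutativity. We give a short, self-contained proof that their algorithm is
sound and complete. Terms are evaluated as finite trees, and a judgement is
derivable exactly when it is true under one generic valuation. This replaces the
structural theory of the calculus, and also shows that the calculus agrees with
the one based on freshness. The names generated by the algorithm are controlled
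by one further remark: a permutation of order three that fixes a tree fixes
each of its atoms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the correctness of nominal unification modulo commutativity
(\C) when solutions are written with permutation fixed points. A constraint
$\pi\fixp t$ says that the permutation $\pi$ leaves the term $t$ unchanged, up
to renaming of bound atoms and commutativity. This is weaker than saying that
the atoms moved by $\pi$ are fresh for $t$, since $\sw ab$ fixes $a+b$. The
equation $\sw ab\cdot X\approx X$ has no finite complete set of solutions in
terms of freshness~\cite{ACFN18,ACFN17}, but the single constraint
$\sw ab\fixp X$ describes all its solutions.

Ayala-Rinc\'on, Fern\'andez and Nantes-Sobrinho~\cite{AFN20} built a calculus and
a unification algorithm on such constraints. Their main theorem (Soundness and
Completeness, \cite[Section~5.3]{AFN20}) states that the finitely many results
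of the algorithm are solutions, and that every solution is an instance of one of
them. Their proof works on derivations. It draws on inversion, equivariance,
preservation under substitution, the correctness of $\fixp$ with respect to
$\approx$, and transitivity, which is imported from~\cite{UPG04} through a
translation to freshness constraints.

We prove the theorem, for the same calculus and the same algorithm, without any
of these. A single induction on the rules shows that derivability is truth under
a generic valuation into trees (Lemma~\ref{lem:generic}). After that we only
evaluate. For completeness we follow one valuation down the search tree of the
algorithm, and for soundness we carry one valuation back up
(Theorem~\ref{thm:main}). The correctness of the axiomatisation, which is the
other principal result of~\cite{AFN20}, is a by-product
(Corollary~\ref{cor:correct} and Theorem~\ref{thm:fresh}).

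The algorithm generates new names, and two points about them are left implicit
in~\cite{AFN20}. First, the names must still count as new when a computed
solution is compared with another solution. We make this explicit in
Definition~\ref{def:order}; without it the completeness statement is false
(Observation~\ref{obs:new}). Second, the constraint $\sw cd\fixp X$ that the
algorithm uses to record that $c$ and $d$ are new does not make them fresh, as
$X$ may become $c+d$. Soundness holds nevertheless, because commutative symbols
have only two arguments (Lemma~\ref{lem:three}). With three arguments it fails
(Observation~\ref{obs:three}).

\medskip\noindent\textbf{Related Work.}
Nominal unification is due to Urban, Pitts and Gabbay~\cite{UPG04}, and
Urban~\cite{Urb10} simplified the proof of transitivity on which it rests. A
\C-unification procedure based on freshness, which returns fixed-point equations
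unsolved, was verified in Coq in~\cite{ACFN18}, again by reasoning on derivations.

Caires-Santos, Fern\'andez and Nantes-Sobrinho~\cite{CFN24} showed that the
variable rule of~\cite{AFN20} is not valid in all nominal sets. In~\cite{CFN25}
they changed the calculus, normalising contexts by cycle decomposition and
testing membership in a permutation group, and obtained a finitary algorithm for
the new calculus. There too the generated names are quantified by $\new$. With
Gabbay, they gave a sound and complete system for arbitrary equational
theories~\cite{CFGN26}. We keep the original calculus. Its variable rule causes
us no difficulty, because we use the rule only at the generic valuation.

Our tools have known sources. Replacing a variable by a new symbol applied to the
atoms it may contain comes from the completeness proof for nominal algebra of
Gabbay and Mathijssen~\cite{GM09}, and is close to the translation of Levy and
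Villaret~\cite{LV12}. Our trees are a variant of de Bruijn's nameless
terms~\cite{dB72}, with the bound name computed from the body as in~\cite{SP10}.
Tracking solutions through transformation rules is the method of Martelli and
Montanari~\cite{MM82}. Lemma~\ref{lem:three} is a simple case of the fact,
from~\cite{ACFN17}, that only cycles whose length is a power of two give rise to
combinatorial solutions of fixed-point equations. We have not seen it used to
justify name generation.

\medskip\noindent\textbf{Overview.}
Section~\ref{sec:prelim} defines terms and their values.
Section~\ref{sec:constraints} presents the calculus and characterises
derivability. Section~\ref{sec:unif} presents the algorithm and proves the main
theorem, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We fix countably infinite sets of \emph{atoms} $a,b,c,\ldots$ and
\emph{variables} $X,Y,\ldots$ Different letters stand for different atoms. A
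\emph{permutation} $\pi$ is a bijection of the atoms for which the set
$\supp\pi$ of moved atoms is finite, and $\sw ab$ swaps $a$ and $b$.

\begin{defi}[Nominal terms]
Terms are given by
\[
s,t ::= a \mid \pi\cdot X \mid [a]t \mid (t_1,\ldots,t_k) \mid \tf f\,t \mid t_0+t_1 .
\]
Here $\tf f$ ranges over the uninterpreted symbols and $+$ over the commutative
symbols, of which there may be any number. As in~\cite{AFN20}, commutative
symbols are applied only to pairs. The term $\pi\cdot X$ is a \emph{suspension},
written $X$ if $\pi$ is the identity $\mathit{Id}$.
\end{defi}

The term $\pi\cdot t$ is obtained by applying $\pi$ to the atoms of $t$,
abstracted ones included, with $\pi\cdot(\pi'\cdot X)=(\pi\pi')\cdot X$. A
\emph{substitution} $\sigma$ changes finitely many variables. It acts
homomorphically, with $(\pi\cdot X)\sigma=\pi\cdot(X\sigma)$, and
$t(\sigma\sigma')=(t\sigma)\sigma'$. We write $\var t$ for the variables of $t$
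and $\at t$ for its atoms, counting abstracted atoms and atoms moved by its
permutations. The same notation is used for all syntactic objects.

\subsection{Trees}

\emph{Trees} are given by
\[
x,y ::= a \mid n \mid \lambda_n\,x \mid (x_1,\ldots,x_k) \mid \tf f\,x \mid x_0+x_1
\mid \widehat X(a_1,\ldots,a_k),
\]
where $n$ is a natural number, $\widehat X$ is a label reserved for the variable
$X$, and the two children of a node $+$ are unordered. All other children are
ordered, and trees have no binding. A permutation acts by relabelling the leaves
that are atoms, so it fixes $x$ if it moves no atom of $x$. The
\emph{abstraction} of $a$ in $x$ is the tree
\[
\abs a x=\lambda_n\,x',
\]
where $n$ is the least number that labels no leaf of $x$, and $x'$ is $x$ with
every leaf $a$ replaced by $n$. For example,
$\abs a(a+b)=\lambda_0(0+b)=\abs c(b+c)$.

\begin{lem}[Abstraction]\label{lem:abs}\leavevmode
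\begin{enumerate}
\item $\pi\cdot\abs ax=\abs{\pi(a)}(\pi\cdot x)$ and $\at{\abs ax}=\at x\setminus\{a\}$.
\item $\abs ax=\abs ay$ iff $x=y$.
\item $\abs ax=\abs by$ iff $a\notin\at y$ and $x=\sw ab\cdot y$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds because permutations do not affect numbers. For (2), $x$ is
recovered from $\lambda_n\,x'$ by writing $a$ at the leaves $n$. For (3), if
$a\in\at y$ then $a$ occurs in $\abs by$ but not in $\abs ax$. Otherwise
$\sw ab\cdot y$ is $y$ with $b$ replaced by $a$, so
$\abs by=\abs a(\sw ab\cdot y)$ and (2) applies.
\end{proof}

\begin{lem}[Order three]\label{lem:three}
If $\sw ab$ and $\sw bc$ both fix $x$, then none of $a,b,c$ occurs in $x$.
\end{lem}

\begin{proof}
The product $\tau$ of the two swappings fixes $x$, moves $a$, $b$ and $c$, and
satisfies $\tau^3=\mathit{Id}$. If $\tau$ fixes a tree, it fixes each child of the
root. This is clear for ordered children; and if $\tau$ exchanges the children of
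$x_0+x_1$, then $x_0=\tau^3\cdot x_0=x_1$. Hence $\tau$ fixes every leaf of $x$.
\end{proof}

\subsection{Valuations}

A \emph{valuation} $v$ maps variables to trees. The \emph{value} $\sem t_v$ is
defined by
\[
\sem a_v=a,\qquad \sem{\pi\cdot X}_v=\pi\cdot v(X),\qquad \sem{[a]t}_v=\abs a\sem t_v,
\]
and homomorphically on the other terms. Let $\sigma v$ be the valuation
$X\mapsto\sem{X\sigma}_v$. By induction on $t$ and Lemma~\ref{lem:abs}(1),
\begin{equation}\label{eq:basic}
\sem{\pi\cdot t}_v=\pi\cdot\sem t_v,\qquad
\sem{t\sigma}_v=\sem t_{\sigma v},\qquad
\at{\sem t_v}\subseteq\at t\cup\bigcup_{X\in\var t}\at{v(X)}.
\end{equation}
In particular $(\sigma\sigma')v=\sigma(\sigma'v)$.

\section{Fixed-point Constraints}\label{sec:constraints}

\subsection{Judgements and their meaning}

\begin{defi}[Constraints and contexts]
A \emph{constraint} $K$ is an equation $s\approx t$ or a fixed-point constraint
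$\pi\fixp t$. Substitutions act on its terms. Constraints $\pi\fixp X$ are
\emph{primitive}, and a \emph{context} $\Upsilon$ is a finite set of primitive
constraints. We put
$S_\Upsilon(X)=\bigcup\{\supp\pi\mid (\pi\fixp X)\in\Upsilon\}$.
\end{defi}

The calculus and the algorithm of~\cite{AFN20} take constraints apart in the same
way, so we list the \emph{decompositions} $K\dec Q$ once, in
Table~\ref{tab:dec}. We call \rabs{} and \rab{} the \emph{binder rows}. Let the
\emph{rank} of a constraint be $0$ if it is primitive, and otherwise one more than
the greatest height of its terms. In every row, the members of $Q$ have smaller
rank than $K$.

\begin{table}[ht]
\hrule
\[
\begin{array}{lrcll}
& \pi\fixp a &\dec& \emptyset & \text{if }\pi(a)=a\\
& \pi\fixp \pi'\cdot X &\dec& \{\pi'^{-1}\pi\pi'\fixp X\} & \text{if }\pi'\neq\mathit{Id}\\
& \pi\fixp \tf f\,t &\dec& \{\pi\fixp t\}\\
& \pi\fixp (t_1,\ldots,t_k) &\dec& \{\pi\fixp t_1,\ldots,\pi\fixp t_k\}\\
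& \pi\fixp t_0+t_1 &\dec& \{\pi\cdot t_0\approx t_i,\ \pi\cdot t_1\approx t_{1-i}\} & i=0,1\\
\rabs & \pi\fixp [a]t &\dec& \{\pi\fixp\sw ac\cdot t\} & c\notin\at K\\[1.5ex]
& a\approx a &\dec& \emptyset\\
& \pi\cdot X\approx\pi'\cdot X &\dec& \{\pi'^{-1}\pi\fixp X\}\\
& \tf f\,s\approx\tf f\,t &\dec& \{s\approx t\}\\
& (s_1,\ldots,s_k)\approx(t_1,\ldots,t_k) &\dec& \{s_1\approx t_1,\ldots,s_k\approx t_k\}\\
& s_0+s_1\approx t_0+t_1 &\dec& \{s_0\approx t_i,\ s_1\approx t_{1-i}\} & i=0,1\\
& [a]s\approx[a]t &\dec& \{s\approx t\}\\
\rab & [a]s\approx[b]t &\dec& \{s\approx\sw ab\cdot t,\ \sw ac\fixp t\} & c\notin\at K
\end{array}
\]
\hrule\medskip
\caption{Decompositions $K\dec Q$.}\label{tab:dec}
\end{table}

\begin{defi}[Judgements]\label{def:judg}
A \emph{judgement} has the form $\Upsilon\vdash\new\cs.\,K$, where $\cs$ is a finite
set of atoms declared new; an empty quantifier is omitted. There are two rules.
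\begin{enumerate}
\item $\Upsilon\vdash\new\cs.\,\pi\fixp X$ is derivable if
$\supp\pi\setminus\cs\subseteq S_\Upsilon(X)$.
\item If $K\dec Q$, then $\Upsilon\vdash\new\cs.\,K$ follows from the premises
$\Upsilon\vdash\new\cs.\,K'$ for $K'\in Q$. In a binder row, $c$ does not occur in
the conclusion, and the fixed-point premise is quantified by $\new\cs,c$.
\end{enumerate}
A set of constraints is derivable when each member is.
\end{defi}

The choice of $c$ is immaterial, since two candidates can be swapped throughout a
derivation. This is the calculus of~\cite[Section~5.1]{AFN20} for the theory \C,
with the steps grouped differently. Each variable rule there is a row of the
table followed by rule (1). Also, $\pi\fixp t_0+t_1$ is derived there from
$\pi\cdot(t_0+t_1)\approx t_0+t_1$, and we have merged this step with the only
rule that can precede it. With no commutative symbols, it is the calculus
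of~\cite[Section~3.1]{AFN20}.

\begin{defi}[Truth]
We write $v\models s\approx t$ if $\sem s_v=\sem t_v$, and $v\models\pi\fixp t$ if
$\pi$ fixes $\sem t_v$. A set of constraints is true when each member is.
\end{defi}

By~\eqref{eq:basic}, $v\models K\sigma$ iff $\sigma v\models K$.

\begin{lem}[Decomposition]\label{lem:dec}
Let $v$ be a valuation and $K$ a non-primitive constraint.
\begin{enumerate}
\item Suppose that $K$ has a decomposition. In a binder row, fix any $c$ outside
$\at K\cup\at{\sem t_v}$. Then $v\models K$ iff $v\models Q$ for some $K\dec Q$.
\item If $K$ has no decomposition and $v\models K$, then $K$ equates a suspension
$\pi\cdot X$ with a term not containing $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Outside the binder rows, this only restates when two trees are equal,
using~\eqref{eq:basic} and Lemma~\ref{lem:abs}(2). In the binder rows let
$y=\sem t_v$. For \rab, apply Lemma~\ref{lem:abs}(3): as $c\notin\at y$, the
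swapping $\sw ac$ fixes $y$ iff $a\notin\at y$. For \rabs, let $z=\sw ac\cdot y$.
Then $\abs ay=\abs cz$ and $\pi\cdot\abs cz=\abs c(\pi\cdot z)$, so $\pi$ fixes
$\abs ay$ iff it fixes $z$.

(2) The other constraints without a decomposition are false. They are:
$\pi\fixp a$ with $\pi(a)\neq a$; equations between non-suspensions whose values
differ at the root; and equations between $\pi\cdot X$ and a non-suspension $t$
containing $X$, where $\sem t_v$ has more nodes than $\pi\cdot v(X)$.
\end{proof}

\begin{defi}[Generic valuation]
Fix a linear order on the atoms. For a context $\Upsilon$ and a finite set $W$ of
atoms, let $g_{\Upsilon,W}(X)=\widehat X(a_1,\ldots,a_k)$, where $a_1,\ldots,a_k$
lists $W\setminus S_\Upsilon(X)$ in increasing order.
\end{defi}

Note that $g_{\Upsilon,W}\models\Upsilon$.

\begin{lem}[Derivability is generic truth]\label{lem:generic}
If $W\cap\cs=\emptyset$ and $\at K\subseteq W\cup\cs$, then
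\[
\Upsilon\vdash\new\cs.\,K\quad\text{iff}\quad g_{\Upsilon,W}\models K .
\]
\end{lem}

\begin{proof}
Let $g=g_{\Upsilon,W}$. We use induction on the rank of $K$, for all $\cs$.

A primitive constraint $\pi\fixp X$ is true iff $\pi$ moves no atom of
$W\setminus S_\Upsilon(X)$. As $\supp\pi\setminus\cs=\supp\pi\cap W$, this is the
condition of rule (1).

If $K$ has a decomposition, apply Lemma~\ref{lem:dec}(1) and the induction
hypothesis. In a binder row choose $c\notin W$, so that $c\notin\at{\sem t_g}$
by~\eqref{eq:basic}.

Any other $K$ is not derivable. By Lemma~\ref{lem:dec}(2) it is also false,
because the value of $\pi\cdot X$ has root $\widehat X$, and the value of a term
without $X$ does not.
\end{proof}

\begin{cor}[Correctness]\label{cor:correct}
For fixed $\Upsilon$ and $\cs$, derivable equality is an equivalence relation
preserved by permutations, and $\Upsilon\vdash\new\cs.\,\pi\fixp t$ iff
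$\Upsilon\vdash\new\cs.\,\pi\cdot t\approx t$.
\end{cor}

\begin{proof}
Take $W$ large enough. Under $g_{\Upsilon,W}$ each claim is a property of
equality of trees.
\end{proof}

\subsection{Translating between freshness and fixed points}

This subsection is not needed for the main theorem. In the standard
calculus~\cite{UPG04,ACFN18}, a context $\Delta$ is a finite set of assumptions
$a\#X$. One always has $\Delta\vdash a\#b$ and $\Delta\vdash a\#[a]t$; one has
$\Delta\vdash a\#\pi\cdot X$ iff $\pi^{-1}(a)\#X\in\Delta$; and $a$ is fresh for any
other term iff it is fresh for the immediate subterms. Equations are derived by
the lower half of Table~\ref{tab:dec} with two changes: \rab{} requires $a\#t$ in
place of $\sw ac\fixp t$, and $\pi\cdot X\approx\pi'\cdot X$ requires
$a\#X\in\Delta$ for all $a\in\supp{\pi'^{-1}\pi}$. The translations
of~\cite{AFN20} are
\[
[\Upsilon]_\#=\{a\#X\mid a\in S_\Upsilon(X)\},\qquad
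[\Delta]_\fixp=\{\sw a{c_a}\fixp X\mid a\#X\in\Delta\},
\]
where the atoms $c_a$ occur nowhere else.

\begin{thm}\label{thm:fresh}\leavevmode
\begin{enumerate}
\item $\Delta\vdash a\#t$ iff $[\Delta]_\fixp\vdash\new c.\,\sw ac\fixp t$, where $c\notin\at t$.
\item $\Delta\vdash s\approx t$ iff $[\Delta]_\fixp\vdash s\approx t$.
\item $\Upsilon\vdash\new\cs.\,s\approx t$ iff $\Delta'\vdash s\approx t$, where
$\Delta'=[\Upsilon]_\#\cup\{c\#X\mid c\in\cs,\ X\in\var{s,t}\}$.
\item If $t$ contains no commutative symbol and no atom of $\cs$, then
$\Upsilon\vdash\new\cs.\,\pi\fixp t$ iff $[\Upsilon]_\#\vdash a\#t$ for all
$a\in\supp\pi\setminus\cs$.
\end{enumerate}
\end{thm}

\begin{proof}
Define $g=g_{\Delta,W}$ as before, from $S_\Delta(X)=\{a\mid a\#X\in\Delta\}$. When
$W$ contains $a$ and the atoms of $s$ and $t$,
\[
\Delta\vdash a\#t\ \text{ iff }\ a\notin\at{\sem t_g},
\qquad\quad
\Delta\vdash s\approx t\ \text{ iff }\ \sem s_g=\sem t_g .
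\]
The first equivalence is an induction on $t$. For $t=\pi\cdot X$, both sides say
$\pi^{-1}(a)\in S_\Delta(X)$, because $\pi^{-1}(a)\in W$. The second is the
induction of Lemma~\ref{lem:generic}, with \rab{} handled by the first equivalence
and Lemma~\ref{lem:abs}(3).

It remains to compare generic valuations and apply Lemma~\ref{lem:generic}. For (1)
and (2), take $W$ avoiding $c$ and the $c_a$; then
$g_{[\Delta]_\fixp,W}=g_{\Delta,W}$, and $\sw ac$ fixes a tree without $c$ iff $a$
does not occur in it. For (3) and (4), take $W$ avoiding $\cs$. Then
$g_{\Upsilon,W}$ agrees with $g_{\Delta',W\cup\cs}$ on $\var{s,t}$, which gives (3).
It also equals $g_{[\Upsilon]_\#,W}$, which gives (4), since $\pi$ fixes a tree
without $+$ iff it moves none of its atoms.
\end{proof}

Both hypotheses in (4) are needed, as $\sw ab\fixp a+b$ and
$\new c.\,\sw ac\fixp c$ show.

\section{Nominal \C-Unification via fixed-point constraints}\label{sec:unif}

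\begin{defi}[Problems and solutions]
A \emph{problem} $P$ is a finite set of constraints. A \emph{solution} of $P$ is a
pair $\pair\Psi\delta$ of a context and a substitution such that
$\Psi\vdash P\delta$ and $\Psi\vdash X\delta\delta\approx X\delta$ for all $X$.
\end{defi}

The algorithm of~\cite[Table~2]{AFN20} has two kinds of steps $P\step\theta P'$.

\begin{itemize}
\item \emph{Decomposition.} If $K\dec Q$, then $P_0\uplus\{K\}$ steps to
$P_0\cup Q$, and $\theta$ is the identity. In a binder row the algorithm generates
two new atoms $c,d$, uses $c$ in $Q$, and also adds the \emph{guards}
$\sw cd\fixp X$ for $X\in\var t$.
\item \emph{Instantiation.} If $K$ is $\pi\cdot X\approx t$ or $t\approx\pi\cdot X$,
with $X\notin\var t$, then $P_0\uplus\{K\}$ steps to $P_0\theta$, where
$\theta=[X\mapsto\pi^{-1}\cdot t]$.
\end{itemize}

\begin{defi}[Computed solutions]
A \emph{search tree} for $P$ has root $P$. At each node that admits a step, one
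constraint and one rule for it are selected, in any manner. The node has two
children ($i=0,1$) if the rule is a row for $+$, and one child otherwise. A leaf is
\emph{successful} if it consists of primitive constraints. A successful leaf $\Phi$
yields the \emph{computed solution} $\pair\Phi{\theta_1\cdots\theta_n}$, where
$\theta_1,\ldots,\theta_n$ label the steps from the root to $\Phi$.
\end{defi}

\begin{exa}\label{exa:ab}
The problem $\{[a]X\approx[b]Y\}$ steps to
$\{X\approx\sw ab\cdot Y,\ \sw ac\fixp Y,\ \sw cd\fixp Y\}$. Instantiating $X$ gives
the computed solution with $\Phi=\{\sw ac\fixp Y,\ \sw cd\fixp Y\}$ and
$\sigma=[X\mapsto\sw ab\cdot Y]$.
\end{exa}

Generated atoms can be renamed throughout a search tree. When a computed solution
is compared with another pair, we take them to be new for that pair too.

\begin{defi}[Instantiation ordering]\label{def:order}
Let $\pair\Phi\sigma$ be a computed solution, and let $\cs$ be the atoms generated on
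its branch, renamed so that they do not occur in $\Psi$ or $\delta$. We write
$\pair\Phi\sigma\preceq\pair\Psi\delta$ if there is a substitution $\rho$ with
\[
\Psi\vdash\new\cs.\,\Phi\rho
\qquad\text{and}\qquad
\Psi\vdash\new\cs.\,X\sigma\rho\approx X\delta\quad\text{for all }X.
\]
\end{defi}

\begin{lem}[Termination]\label{lem:term}
Every search tree is finite.
\end{lem}

\begin{proof}
Instantiation lowers the number of variables. Decomposition does not raise it, and
replaces one constraint by finitely many of smaller rank. The multiset ordering on
natural numbers is well founded~\cite{DM79}, so every branch is finite. Each node
has at most two children.
\end{proof}

The next two lemmas move a valuation along one step, in each direction.

\begin{lem}[Downwards]\label{lem:down}
Let $P$ be an inner node of a search tree and $v\models P$. Suppose that no atom
generated at $P$ occurs in any $v(X)$. Then $P$ has a child $P'$, with
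$P\step\theta P'$, such that $v\models P'$ and $\theta v=v$.
\end{lem}

\begin{proof}
For an instantiation, $v\models K$ says that $v(X)=\sem{\pi^{-1}\cdot t}_v$. Hence
$\theta v=v$, and so $v\models P_0\theta$. For a decomposition use
Lemma~\ref{lem:dec}(1). In a binder row, $c\notin\at{\sem t_v}$
by~\eqref{eq:basic}, and the guards hold because $c$ and $d$ occur in no $v(X)$.
\end{proof}

\begin{lem}[Upwards]\label{lem:up}
If $P\step\theta P'$ and $v\models P'$, then $\theta v\models P$.
\end{lem}

\begin{proof}
For an instantiation, $K\theta$ is $t\approx t$, so $v\models P\theta$. For a
decomposition outside the binder rows, use Lemma~\ref{lem:dec}(1).

Consider a binder row and let $y=\sem t_v$. The swapping $\sw cd$ moves no atom of
$t$, and by the guards it fixes $v(X)$ for each $X\in\var t$. By induction on $t$,
it fixes $y$. If $c\notin\at y$, then Lemma~\ref{lem:dec}(1) gives $v\models K$.
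There are three cases.
\begin{itemize}
\item The row is \rab. Then $\sw ac$ also fixes $y$, so $c\notin\at y$ by
Lemma~\ref{lem:three}.
\item The row is \rabs{} and $\pi(a)\neq a$. The tree $z=\sw ac\cdot y$ is fixed by
$\pi$ and by $\sw ac\sw cd\sw ac=\sw ad$, hence by
$\pi\sw ad\pi^{-1}=\sw{\pi(a)}d$. Lemma~\ref{lem:three} gives $a\notin\at z$, that
is, $c\notin\at y$.
\item The row is \rabs{} and $\pi(a)=a$. Then $\pi$ commutes with $\sw ac$ and fixes
$\sw ac\cdot y$. So it fixes $y$ and $\abs ay$, which is $v\models K$.\qedhere
\end{itemize}
\end{proof}

\begin{thm}[Soundness and Completeness]\label{thm:main}
Any search tree for a problem $P$ has finitely many computed solutions, and:
\begin{enumerate}
\item each computed solution is a solution of $P$;
\item for each solution $\pair\Psi\delta$ of $P$, there is a computed solution
$\pair\Phi\sigma\preceq\pair\Psi\delta$.
\end{enumerate}
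\end{thm}

\begin{proof}
Finiteness is Lemma~\ref{lem:term}.

(1) Let $\pair\Phi\sigma$ be computed, $W=\at{P,\sigma}$ and $g=g_{\Phi,W}$. Since
$g\models\Phi$, applying Lemma~\ref{lem:up} along the branch gives
$\sigma g\models P$. Thus $g\models P\sigma$, and $\Phi\vdash P\sigma$ by
Lemma~\ref{lem:generic}. An instantiated variable never reappears on its branch, so
$X\sigma\sigma=X\sigma$, and the same lemma gives
$\Phi\vdash X\sigma\sigma\approx X\sigma$.

(2) Let $W=\at{P,\Psi,\delta}$, and rename the generated atoms so that they lie
outside $W$. Put $g=g_{\Psi,W}$ and $v=\delta g$. Then $v\models P$ by
Lemma~\ref{lem:generic}, and the atoms of each $v(X)$ lie in $W$. By
Lemma~\ref{lem:down} we can descend to a leaf $\Phi$ with $v\models\Phi$ and
$\sigma v=v$, where $\sigma$ is the product of the substitutions on the branch. The
leaf is successful, since by Lemma~\ref{lem:dec}(2) a true non-primitive constraint
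admits a step. The facts $v\models\Phi$ and $\sigma v=v$ say that
\[
g\models\Phi\delta\qquad\text{and}\qquad g\models X\sigma\delta\approx X\delta
\quad\text{for all }X.
\]
These constraints contain only atoms of $W$ and the atoms $\cs$ generated on the
branch. By Lemma~\ref{lem:generic} they are derivable from $\Psi$ under $\new\cs$. So
$\pair\Phi\sigma\preceq\pair\Psi\delta$, with $\rho=\delta$.
\end{proof}

The statement in~\cite{AFN20} collects all successful normal forms of $P$. Each of
them is a leaf of some search tree, so that set is also sound and complete. If $P$
has no commutative symbols, a search tree has a single leaf, and we recover the
theorem on principal solutions of~\cite[Section~4]{AFN20}.

We end with three remarks on generated atoms, none of which is used above.

\begin{obs}[The quantifier in Definition~\ref{def:order} is needed]\label{obs:new}
The problem of Example~\ref{exa:ab} has the solution with
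$\Psi=\{\sw ae\fixp Y\}$ and $\delta=[X\mapsto\sw ab\cdot Y]$. Suppose that $\new\cs$
is dropped from Definition~\ref{def:order}. Whether the algorithm instantiates $X$ or
$Y$, the two conditions then imply $\Psi\vdash\sw ac\fixp Y$ and
$\Psi\vdash\sw cd\fixp Y$. This puts three distinct atoms into $S_\Psi(Y)=\{a,e\}$.
So completeness would fail for every choice of $c$ and $d$.
\end{obs}

\begin{obs}[The quantifier admits no false solutions]
If $\pair\Phi\sigma\preceq\pair\Psi\delta$ by way of $\rho$, then $\Psi\vdash P\delta$.
Indeed, let $g=g_{\Psi,W}$ with $W=\at{P,\Psi,\delta,\rho}\setminus\cs$. By
Lemma~\ref{lem:generic}, $\rho g\models\Phi$ and $\sigma\rho g=\delta g$.
Lemma~\ref{lem:up} gives $\delta g\models P$, and Lemma~\ref{lem:generic} applies
again.
\end{obs}

\begin{obs}[Two arguments are needed]\label{obs:three}
Add a symbol $\tf h$ with three unordered arguments, with the evident six
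decompositions, and consider $\{[a]Y\approx[b]X,\ X\approx\tf h(a,U,V)\}$. After
\rab{} and the instantiation of $X$, the problem contains $\sw ac\fixp\tf h(a,U,V)$
and $\sw cd\fixp\tf h(a,U,V)$. One branch solves these by $U\mapsto c$ and
$V\mapsto d$, and succeeds with $X\mapsto\tf h(a,c,d)$ and $Y\mapsto\tf h(b,c,d)$.
But $[a]\tf h(b,c,d)\approx[b]\tf h(a,c,d)$ is false. Any proof of soundness must
therefore use some property of $+$ that $\tf h$ lacks. In~\cite{AFN20} the binder
steps are referred back to the case without commutative symbols, and
Lemma~\ref{lem:three} supplies the missing argument.
\end{obs}

\section{Conclusions and Future Work}\label{sec:concl}

The derivation rules and the simplification rules of~\cite{AFN20} are two readings of
one table, whose rows express equality of trees. Evaluating at a generic valuation
gives the correctness of the calculus and of the algorithm, and the one additional
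fact required is Lemma~\ref{lem:three}.

We have not treated associative or associative-commutative symbols.
Observation~\ref{obs:three} suggests that an algorithm for the latter should keep
its generated atoms under $\new$, as in~\cite{CFN25}, and should not rely on guards.
It would be interesting to see whether generic valuations also shorten the proofs for
the calculi of~\cite{CFN25,CFGN26}. There the tree assigned to a variable would have
to be invariant under a prescribed group of permutations.

\end{document}
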